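\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gk}{\mathfrak{k}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gu}{\mathfrak{u}}
\newcommand{\su}{\mathfrak{su}}
\newcommand\SU{\mathrm{SU}}
\newcommand\U{\mathrm{U}}
\newcommand\G{\mathrm{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wh}{\widehat}
\newcommand{\ul}{\underline}
\newcommand{\const}{\mathrm{const}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

\begin{document}

\title[Instantons of cohomogeneity one on the $6$-sphere]{Instantons of cohomogeneity one\\ on the nearly K\"ahler $6$-sphere}
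\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study instantons on the nearly K\"ahler sphere $S^6$ that are invariant under the cohomogeneity one action of $\SU_3$. For every $k\geq 1$ we construct one with holonomy $\SU_N$ on the trivial bundle of rank $N=(k+1)(k+2)/2$. These instantons are neither homogeneous nor rigid. It follows that no finite set of instantons on $S^6$ generates all the others by tensor operations.
\end{abstract}
\maketitle

\section{Introduction}

A unitary connection on a Hermitian vector bundle over a $6$-dimensional strict nearly K\"ahler (NK) manifold is called an {\it instanton} if its curvature is a primitive form of type $(1,1)$. Such connections, also known as pseudo-Hermitian-Yang-Mills connections, have been studied by Bryant, Xu and several other authors (\cite{Br,Xu,HILP,HN,CH}). They solve the Yang-Mills equations, and they are exactly the connections that pull back to $\G_2$-instantons on the Riemannian cone.

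The round sphere $S^6=\G_2/\SU_3$ has a special role, because its cone is $\bR^7$. Its instantons are the conical models for isolated singularities of $\G_2$-instantons on smooth $7$-manifolds, and singularities are one of the main difficulties in the program of Donaldson, Thomas and Segal for counting $\G_2$-instantons (\cite{DT,DS,Ti}; see also the introduction of \cite{CH}). Instantons on $S^6$ are also the limits at infinity of asymptotically conical $\G_2$-instantons on $\bR^7$ (\cite{GN,Dr}).

Essentially one model has been available. The canonical Hermitian connection on $T=(TS^6,J)$ is a $\G_2$-invariant instanton with holonomy $\SU_3$. To our knowledge, every smooth instanton on $S^6$ in the literature is induced from it by a (possibly trivial) representation of $\SU_3$. Charbonneau and Harland proved that the canonical connection is rigid. They also showed that deformations of NK instantons are governed by an operator of index zero, so that one expects instantons to be isolated (\cite{CH}). A twistor description of instantons on $S^6$ is given in \cite{LP}. On NK sine-cones, a class containing $S^6$ minus two points, Bunk, Lechtenfeld, Popov and Sperling reduced the instanton condition to matrix equations by an ansatz that includes the canonical connection (\cite{BLPS}).

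This paper answers the question whether $S^6$ carries any other instantons. We put $N_k=(k+1)(k+2)/2$.

\begin{theo}\label{T1}
Each of the following Hermitian bundles of rank $N_k$ over the NK sphere $S^6$ admits a smooth $\SU_3$-invariant instanton whose holonomy group is the whole of $\SU_{N_k}$:
\begin{itemize}
\item[a)] the trivial bundle, for every $k\geq 1$;
\item[b)] the symmetric power $\Sym^kT$, for every $k\geq 2$.
\end{itemize}
\end{theo}

In particular, there is an irreducible $\SU_3$-instanton on $S^6\times\bC^3$. By radial pull-back, the connections in a) give $\G_2$-instantons on trivial bundles over $\bR^7\setminus\{0\}$. Their singularity at the origin cannot be removed, since the norm of the curvature is homogeneous of degree $-2$. Our second result shows that the new instantons, unlike the canonical connection, are not isolated, and that they cannot all be derived from finitely many examples.

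\begin{theo}\label{T2}
None of the instantons $A$ constructed for Theorem \ref{T1} is $\G_2$-invariant up to gauge. The gauge classes of the instantons $g^*A$, $g\in \G_2$, form a $6$-dimensional family, parametrized by $S^6$ in case a) and by $S^6$ or $\bR P^6$ in case b). Moreover, there is no finite set of instantons on $S^6$ from which all the others are obtained by direct sums, tensor products, duals and parallel subbundles.
\end{theo}

We do not classify the invariant instantons, and our method says nothing about the structure group $\SU_2$.

Our starting point is the method used by Podest\`a and Spiro to classify $\SU_3$-invariant NK structures (\cite{PS}, \S 4). Along a normal geodesic, $J$ describes a curve in the $2$-sphere of $\SU_2$-invariant complex structures of $\bC^2$, and invariance under the principal isotropy group leaves only a few ordinary differential equations. We apply this to connections, using Wang's description of invariant connections (\cite{Wa}) and an ansatz of quiver type like those used on cones in \cite{IP,LPSS}. The resulting system turns out to be the Lagrange multiplier condition of an optimal control problem, in the sense of Pontryagin, for $k$ angles of Pr\"ufer type. Minimization then produces solutions with a prescribed number of zeros, in the spirit of Nehari's method (\cite{Ne}). As in the construction of NK metrics by Foscolo and Haskins (\cite{FH}), we work on one half of the manifold and reflect.

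Section 2 contains a removable singularity lemma, some facts on the action of $\SU_3$, and the reduction of the instanton equations. Theorem \ref{T1} is proved in Section 3 and Theorem \ref{T2} in Section 4.

\medskip
Lie algebras are denoted by gothic letters, and $\wh X$ is the vector field generated by an element $X$ of the Lie algebra of a transformation group. Throughout, $s=\sin t$, $c=\cos t$ and a prime denotes $d/dt$.

\section{Preliminaries}

\subsection{Instantons on $6$-dimensional NK manifolds}
Let $(M,g,J)$ be a $6$-dimensional strict NK manifold and $\omega=g(J\cdot,\cdot)$. After rescaling, there is a $(3,0)$-form $\Omega$ with $d\omega=3\re\Omega$ and $d\im\Omega=-2\omega^2$. If the curvature $F$ of a unitary connection is $J$-invariant, then $F\wedge\im\Omega=0$, and the Bianchi identity gives $F\wedge\omega^2=0$. So, as is well known, {\it a unitary connection is an instanton as soon as its curvature is $J$-invariant}.

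\begin{lem}\label{remov}
Let $d+a$ be a smooth instanton on a trivial bundle over a punctured neighborhood of $p\in M$. If $d^*a=0$ and $|a|=O(\operatorname{dist}(p,\cdot)^{\alpha-1})$ for some $\alpha>0$, then $a$ extends smoothly over $p$.
\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $\Lambda^2$ whose kernel is the space $\Lambda^{1,1}_0\cong\su_3$ of primitive $(1,1)$-forms, and put $\cD=(d^*,\Pi\circ d)$. Away from $p$ we have $\cD a=(0,-\Pi(a\wedge a))$. This also holds across $p$ in the sense of distributions, because $a\in L^2$ and a cut-off at distance $\varepsilon$ produces an error $O(\varepsilon^{4+\alpha})$.

The symbol of $\cD$ is injective, since $\su_3$ contains no non-zero decomposable $2$-form. Hence $\cD a\in W^{l,q}_{\rm loc}$ implies $a\in W^{l+1,q}_{\rm loc}$ for $1<q<\infty$. By hypothesis $a\in L^q$ for some $q>6$, so $a\in W^{1,q/2}_{\rm loc}$. If $q<12$, the Sobolev embedding gives $a\in L^{\tilde q}_{\rm loc}$ with $\frac16-\frac1{\tilde q}=2(\frac16-\frac1q)$. After finitely many steps $a$ is continuous, and the usual bootstrap shows that it is smooth.
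\end{proof}

\subsection{The group $\SU_3$ and its action on $S^6$}
On $\bR^7=\bR\oplus\bC^3$ consider the $\G_2$-invariant form $\Phi=dx_0\wedge\omega_0+\re\Omega_0$, where $\omega_0$ and $\Omega_0$ are the standard K\"ahler form and complex volume form of $\bC^3$. The NK structure of $S^6$ is given by $\omega_x=\Phi(x,\cdot,\cdot)$. The group $G=\SU_3$ acts with cohomogeneity one and fixes the poles $\pm p=(\pm1,0)$. The curve $\gamma(t)=(c,s\,e_3)$, $0\le t\le\pi$, is a normal geodesic, with unit tangent $\xi=\gamma'$. The stabilizer of its interior points is the group $K=\SU_2$ acting on $\bC^2=\bC e_1+\bC e_2$.

We have $\gg=\gk+\bR Z+\gn$, where
$$Z=\operatorname{diag}(-\tfrac i2,-\tfrac i2,i),\qquad \gn=\{X_v=v\,e_3^*-e_3\,v^*\ :\ v\in\bC^2\}.$$
Let $\langle\cdot,\cdot\rangle$ be the real scalar product of $\bC^2$, and consider the anticommuting, $K$-invariant complex structures
$$J_1v=iv,\qquad J_2(v_1,v_2)=(-\bar v_2,\bar v_1),\qquad J_3=J_1J_2 .$$
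Then
\begin{equation}\label{brackets}
[Z,X_v]=-\tfrac32X_{J_1v},\qquad [X_v,X_w]\equiv-2\langle J_1v,w\rangle Z \pmod{\gk}.
\end{equation}
For a complex number $z=x+iy$ we write $\ul z=x+yJ_3$. The transpose of $\ul z$ is $\ul{\bar z}$, and $J_1\ul z=\ul{\bar z}J_1$. The tangent space at $\gamma(t)$ is $\bR\xi+\bR\, ie_3+\bC^2$, and from the definition of $\Phi$ we get
\begin{equation}\label{J}
J\xi=ie_3,\qquad \wh Z=sJ\xi,\qquad \wh X_v=sv,\qquad J|_{\bC^2}=cJ_1+sJ_2=J_1\ul{e^{-it}} .
\end{equation}

Fix $k\geq1$ and let $\rho$ be the unitary representation of $G$ on $V=\Sym^k\bC^3$, which has dimension $N_k$. We use the same letter for its differential, extended to $\mathfrak{sl}_3(\bC)$.

\begin{lem}\label{subalg}
The only subalgebras $\gh\subseteq\su(V)$ that are normalized by $\rho(G)$ are $\{0\}$, $\rho(\gg)$ and $\su(V)$.
\end{lem}

\begin{proof}
View $V$ as the space of homogeneous polynomials of degree $k$ in $x_1,x_2,x_3$, and put $Y=x_1\partial_3$. By Pieri's rule, $\End V=W_0+\dots+W_k$, where $W_l$ is irreducible with highest weight vector $Y^l$. The $W_l$ are self-dual and inequivalent, hence mutually orthogonal for the trace form. Moreover $W_1=\rho(\gg)^\bC$, and $W_l$ contains $\rho(X)^l$ for every nilpotent matrix $X$ of rank one.

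Assume that $\gh$ is neither $\{0\}$ nor $\rho(\gg)$, and let $l\geq2$ be the largest index with $W_l\subseteq\gh^\bC$. The element
$$[(x_1\partial_2)^l,(x_2\partial_3)^l]=Y^l\,[\partial_2^l,x_2^l]\in\gh^\bC$$
has the same weight as $Y^l$, so it is a multiple of $Y^l$. It acts as $l!\,Y^l$ on $x_3^k$ and as $(l+1)!\,Y^l$ on $x_2x_3^{k-1}$. Therefore $Y^l(x_2x_3^{k-1})=0$, that is, $l=k$.

Now $Q=x_3^k\partial_2^k$ and $\tilde Q=x_2^k(\partial_1+\partial_3)^k$ belong to $W_k\subseteq\gh^\bC$. For $1\le m\le k$ we have $Y^m\tilde Q=0$, so
$$\tr\big(Y^m[Q,\tilde Q]\big)=\tr\big(Y^mQ\tilde Q\big)=k!\,(\partial_1+\partial_3)^k\big(Y^mx_3^k\big)>0 .$$
Hence $\gh^\bC$ contains $W_m$ for every $m\geq1$.
\end{proof}

\subsection{Invariant connections}\label{invconn}
Under $K$, the space $V$ splits into the inequivalent irreducible modules
$$V_j=\Sym^j\bC^2\cdot e_3^{k-j},\qquad d_j=\dim V_j=j+1,\qquad 0\le j\le k .$$
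On $V_j$ we have $\rho(Z)=i(k-\frac32j)$. Also $\rho(X_v)=\sum_{j=1}^k(P_j(v)-P_j(v)^*)$, where $P_j(v):V_{j-1}\to V_j$ is the restriction of $\rho(v\,e_3^*)$ and is complex linear in $v$.

Given complex functions $z_1,\dots,z_k$ and real functions $u_0,\dots,u_k$ on $(0,\pi)$, define $K$-equivariant linear maps $\Lambda_t:\gg\to\gu(V)$ by
\begin{equation}\label{ansatz}
\Lambda_t|_\gk=\rho|_\gk,\quad \Lambda_t(Z)|_{V_j}=iu_j,\quad
\Lambda_t(X_v)=\sum_{j=1}^k\big(P_j(\ul{z_j}v)-P_j(\ul{z_j}v)^*\big).
\end{equation}
The form $\Lambda_t(g^{-1}dg)$ defines a $G$-invariant connection on the bundle $(0,\pi)\times(G\times_KV)$ over $S^6\setminus\{\pm p\}$ (see \cite{Wa}). Its curvature along $\gamma$ is
\begin{equation}\label{curv}
F(\xi,\wh X)=\Lambda_t'(X),\qquad F(\wh X,\wh Y)=[\Lambda_tX,\Lambda_tY]-\Lambda_t[X,Y].
\end{equation}

We shall obtain $z_j$ and $u_j$ from real functions $r_j,\theta_j$, $1\le j\le k$, solving the system
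\begin{equation}\label{system}
\theta_j'=4-\psi_j\sin\theta_j,\qquad r_j'=\psi_j\,r_j\cos\theta_j ,
\end{equation}
where
\begin{equation}\label{defs}
q_j=r_j\sin\theta_j,\quad q_0=q_{k+1}=0,\quad \varphi_j=\frac{q_j-q_{j+1}}{d_j\,s^5},\quad \psi_j=\varphi_j-\varphi_{j-1}.
\end{equation}
Thus $\psi=s^{-5}Cq$, where $C$ is the symmetric $k\times k$ matrix given by
$$(Cx)_j=\frac{x_j-x_{j+1}}{d_j}+\frac{x_j-x_{j-1}}{d_{j-1}},\qquad x_0=x_{k+1}=0 .$$
We also need the numbers $m_j=j(j+1)(k+1-j)$, which satisfy
\begin{equation}\label{m}
m_{j+1}-m_j=d_j(2k-3j)\quad(0\le j\le k),\qquad (Cm)_j=3\quad(1\le j\le k).
\end{equation}

\begin{lem}\label{reduction}
Let $(r_j,\theta_j)$ solve \eqref{system} on $(0,\pi)$, with all $r_j>0$. Then the connection \eqref{ansatz} with
\begin{equation}\label{zu}
z_j=\Big(\frac{r_j}{m_js^3}\Big)^{1/2}e^{i(\theta_j-t)/2},\qquad u_j=-\frac s2\,\varphi_j
\end{equation}
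is an instanton on $S^6\setminus\{\pm p\}$.
\end{lem}

\begin{proof}
We must show that $F$ is $J$-invariant along $\gamma$. There is no condition on $F(\xi,J\xi)$.

Consider first the restriction of $F$ to $\bC^2$. The real $2$-forms on $\bC^2$ split as $\Lambda^2_++\Lambda^2_-$. Here $\Lambda^2_+$ is spanned by the forms $\langle J_l\cdot,\cdot\rangle$ and is the fixed space of $K$, while all elements of $\Lambda^2_-$ are $J$-invariant. By Schur's Lemma, the $\Lambda^2_+$-component of $F$ preserves each $V_j$ and acts there as the scalar $d_j^{-1}\tr_{V_j}F$, where $\tr_{V_j}$ is the trace of the diagonal block. So it suffices to prove that these traces are $J$-invariant.

Again by Schur's Lemma, $\tr(P_j(v)P_j(w)^*)=\kappa_j\,w^*v$ for some constants $\kappa_j>0$. Put $\kappa_0=\kappa_{k+1}=0$. From \eqref{brackets} and \eqref{curv},
\begin{align*}
\tr_{V_j}F(\wh X_v,\wh X_w)
&=2i\big(\kappa_j\langle J_1\ul{z_j}v,\ul{z_j}w\rangle-\kappa_{j+1}\langle J_1\ul{z_{j+1}}v,\ul{z_{j+1}}w\rangle\\
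&\qquad\quad+d_ju_j\langle J_1v,w\rangle\big)
=2i\,\langle J_1\ul{\chi_j}\,v,w\rangle ,
\end{align*}
where $\chi_j=\kappa_jz_j^2-\kappa_{j+1}z_{j+1}^2+d_ju_j$. For $\Lambda_t=\rho$ the curvature vanishes, and comparison with \eqref{m} gives $\kappa_j=m_j/2$. By \eqref{J}, the trace is $J$-invariant if $e^{it}\chi_j$ is real. This holds for the functions \eqref{zu}, because
$$\im(e^{it}\chi_j)=\frac{q_j-q_{j+1}}{2s^3}+d_ju_js=0 .$$

It remains to check that $F(\xi,v)=F(J\xi,Jv)$ for $v\in\bC^2$. The only non-zero blocks of $F(\xi,\wh X_v)$ and $F(\wh Z,\wh X_v)$ are those from $V_{j-1}$ to $V_j$ and their negative adjoints. They are respectively
$$P_j(\ul{z_j'}v)\qquad\text{and}\qquad P_j\big((u_j-u_{j-1})J_1\ul{z_j}v+\tfrac32\ul{z_j}J_1v\big).$$
By \eqref{J}, the condition is $s z_j'=-e^{-it}\big((u_j-u_{j-1})\bar z_j+\frac32z_j\big)$. After multiplying by $2/(sz_j)$ and inserting \eqref{zu}, it becomes
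$$\frac{r_j'}{r_j}-\frac{3c}{s}+i(\theta_j'-1)=\psi_je^{-i\theta_j}-\frac{3c}{s}+3i ,$$
which is \eqref{system}.
\end{proof}

\begin{lem}\label{extension}
In the situation of Lemma \ref{reduction}, assume that for some $\alpha>0$, as $t\to0$,
\begin{equation}\label{asympt}
r_j=m_js^3(1+O(t^\alpha)),\qquad q_j=m_js^4(1+O(t^\alpha)),\qquad \theta_j=O(t^\alpha).
\end{equation}
Assume also that $r_j(\pi-t)=r_j(t)$ and $\theta_j(\pi-t)=n_j\pi-\theta_j(t)$ for integers $n_j$ of the same parity. Then the connection extends to a smooth $G$-invariant instanton over $S^6$. The bundle is trivial if the $n_j$ are odd, and isomorphic to $\Sym^kT$ if they are even.
\end{lem}

\begin{proof}
By \eqref{m}, \eqref{zu} and \eqref{asympt}, we have $\Lambda_t=\rho+O(t^\alpha)$ near $0$. Near $\pi$ we have $\Lambda_t=\tilde\rho+O((\pi-t)^\alpha)$, where $\tilde\rho$ is given by \eqref{ansatz} with
$$z_j=\epsilon_j:=i^{\,n_j-1},\qquad u_j=(-1)^{n_1-1}(k-\tfrac32j).$$
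Let $U$ be the unitary map equal to $\epsilon_1\cdots\epsilon_j$ on $V_j$. In the odd case $\tilde\rho=U\rho\,U^{-1}$. In the even case $\tilde\rho=U(\rho\circ\beta)U^{-1}$, where $\beta(g)=h\bar gh^{-1}$ and $h\in K$ maps $e_1,e_2$ to $e_2,-e_1$. Indeed, $\beta$ is the identity on $K$ and maps $Z$ to $-Z$ and $X_v$ to $X_{J_2v}$. So $\tilde\rho$ is a representation of $G$ that agrees with $\rho$ on $K$. It is equivalent to $\rho$ in the odd case and to $\bar\rho$ in the even case.

Let $\sigma$ be $\rho$ or $\tilde\rho$, and trivialize the bundle by $(t,[g,x])\mapsto(g\gamma(t),\sigma(g)x)$. The connection becomes $d+a$, where $a$ is $\sigma$-equivariant and, along $\gamma$,
$$a(\xi)=0,\qquad a(\wh X)=\Lambda_tX-\sigma(X).$$
At the corresponding pole, $a$ satisfies the bound of Lemma \ref{remov}.

We claim that $d^*a=0$. Let $X$ run over $Z$ and the four elements $X_v$ given by a real orthonormal basis of $\bC^2$. Since $X^2\gamma(t)\in\bR e_3$, the vector $\nabla_{\wh X}\wh X$ is a multiple of $\xi$ at $\gamma(t)$. By equivariance,
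$$-d^*a=s^{-2}\sum_X[\sigma(X),\Lambda_tX].$$
This endomorphism is $K$-invariant, so it is determined by its traces on the $V_j$. The term $X=Z$ vanishes. The traces of the term $X=X_v$ are linear combinations of numbers $\langle J_1\ul{z}v,\ul{\tilde z}v\rangle$ with $z,\tilde z\in\bC$. These vanish, because $J_1v$ and $J_2v$ are orthogonal to $v$ and $J_3v$. The claim follows. By Lemma \ref{remov}, the connection is smooth on the equivariant bundle over $S^6$ defined by the two trivializations.

Finally, any $G$-equivariant Hermitian bundle is equivariantly trivial on the complement of each pole, by radial parallel transport for an invariant connection. It is thus determined by the representations at the poles and by the homotopy class of a $K$-equivariant isometry between them. In our case there is only one such class, as the centralizer of $\rho(K)$ in $\U(V)$ is a torus. The representations are $(\rho,\rho)$ for $S^6\times V$. They are $(\rho,\bar\rho)$ for $\Sym^kT$, because $J=\pm i$ at $\pm p$.
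\end{proof}

The previously known instantons appear as follows.
\begin{itemize}
\item[i)] The flat connection corresponds to $r_je^{i\theta_j}=m_js^3e^{it}$. Here $n_j=1$.
\item[ii)] The canonical connection on $\Sym^kT$ corresponds to $r_je^{i\theta_j}=m_js^3(c+\frac i2s)^2$. Here $n_j=2$. We shall not use this fact.
\end{itemize}
With $\psi_j=0$ the angle $\theta_j$ would increase by $4\pi$ between the poles, and this leaves room for further solutions.

\section{Proof of Theorem \ref{T1}}

We put $n=3$ in case a) and $n=2$ in case b), and we set
$$\Theta_1=\frac{n\pi}2,\qquad \Theta_j=\frac{n\pi}{2}+\pi\quad(2\le j\le k).$$
We look for a solution of \eqref{system} on $(0,\frac\pi2]$ that satisfies \eqref{asympt} and $\theta_j(\frac\pi2)=\Theta_j$.

Consider first the single equation
\begin{equation}\label{prufer}
\theta'=4-\psi\sin\theta .
\end{equation}
For $\psi\in L^2_{\rm loc}$, its initial value problem has a unique, globally defined, locally absolutely continuous solution. If $\psi$ is continuous, a solution can meet a multiple of $\pi$ only by crossing it upwards, with slope $4$. For $l=1,2,3$, let $E_l$ be the infimum of $\int_0^{\pi/2}\psi^2s^5dt$ over all $\psi\in L^2_{\rm loc}(0,\frac\pi2]$ for which \eqref{prufer} has a positive solution on $(0,\frac\pi2]$ with $\theta(\frac\pi2)\le\frac{l\pi}2$.

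\begin{lem}\label{constants}
We have $0<E_3\le E_2\le E_1<\infty$ and $E_3<\frac23E_1$.
\end{lem}

\begin{proof}
The pair $\psi=3/s$, $\theta=t$ shows that $E_1<\infty$. If we follow it up to $t=\frac\pi6$ and then take $\psi=0$, we reach $\theta(\frac\pi2)=\frac{3\pi}2$. Hence
$$E_3\le 9\int_0^{\pi/6}t^3\,dt=\frac94\Big(\frac\pi6\Big)^4<\frac15 .$$
On the other hand, any competitor for $E_l$ satisfies $\int_{t_1}^{\pi/2}|\psi|\,dt\geq2\pi-4t_1-\frac{l\pi}2$ for $0<t_1<\frac\pi2$. If the right hand side is positive, the Cauchy-Schwarz inequality gives
$$E_l\ \geq\ \frac{(2\pi-4t_1-l\pi/2)^2\,\sin^5t_1}{\pi/2-t_1}.$$
For small $t_1$ this shows $E_3>0$. For $t_1=\frac\pi4$ it shows $E_1\geq 2^{-5/2}\pi>\frac12$.
\end{proof}

Next we rewrite \eqref{system} in a form suited to the maximum principle. Consider a solution with $r_j\geq0$, so that each $r_j$ is either positive or identically zero. Let $\cS\subseteq\{1,\dots,k\}$ contain all $j$ with $r_j>0$. The matrix $C$ is positive definite, since $x\cdot Cx=\sum_{j=0}^k(x_j-x_{j+1})^2/d_j$, and its off-diagonal entries are non-positive. So the inverses of its principal submatrices have non-negative entries. There is therefore a unique vector $\mu$ with $(C\mu)_j=3$ for $j\in\cS$ and $\mu_j=0$ otherwise, and it satisfies
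\begin{equation}\label{mu}
\mu_j\ \geq\ \frac3{C_{jj}}=\frac{3j(j+1)}{2j+1}\ \geq\ d_j\qquad(j\in\cS).
\end{equation}
If $\cS=\{1,\dots,k\}$, then $\mu=m$. Put $f_j=q_j/(\mu_js^4)$ for $j\in\cS$ and $f_j=0$ otherwise. A dot will denote the derivative $s\,d/dt$ with respect to $\tau=\log\tan\frac t2$.

From \eqref{system} we get $q_j'=4r_j\cos\theta_j$ and $q_j''+16q_j=4\psi_jr_j$. For $j\in\cS$ these identities give
\begin{gather}
r_je^{i\theta_j}=\mu_js^3\big(f_je^{it}+\tfrac14\dot f_j\big),\label{polar}\\
\ddot f_j+7c\dot f_j+12f_j=\Psi_j\,\big|4f_je^{it}+\dot f_j\big|,\label{second}
\end{gather}
where
$$\Psi_j=s\psi_j=3f_j+\frac{\mu_{j+1}}{d_j}(f_j-f_{j+1})+\frac{\mu_{j-1}}{d_{j-1}}(f_j-f_{j-1}).$$
In particular, at any given time,
\begin{equation}\label{coop}
\Psi_j\geq3f_j\ \text{ if }f_j=\max_{l\in\cS}f_l,\qquad \Psi_j\le3f_j\ \text{ if }f_j=\min_{l\in\cS}f_l .
\end{equation}

The following lemma produces a candidate for our solution. At this stage some of the $r_j$ may vanish, and the behavior at $t=0$ is not known. The three subsequent lemmas settle these points.

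\begin{lem}\label{control}
The system \eqref{system} has a solution on $(0,\frac\pi2]$, with $r_j\geq0$ and $\theta_j>0$, such that:
\begin{itemize}
\item[(1)] $\theta_j(\frac\pi2)\le\Theta_j$, with equality if $r_j>0$;
\item[(2)] $|q_j|\le m_js^4$;
\item[(3)] $\int_0^{\pi/2}\sum_{j=0}^kd_j\varphi_j^2\,s^5dt\le E_n$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $0<\delta<\frac\pi4$. We first regard $\varphi=(\varphi_0,\dots,\varphi_k)$ as an arbitrary element of $L^2([\delta,\frac\pi2],\bR^{k+1})$. Put $\psi_j=\varphi_j-\varphi_{j-1}$, and let $\theta_j$ solve \eqref{prufer} with $\psi=\psi_j$ and $\theta_j(\delta)=0$. We minimize
$$\cI(\varphi)=\int_\delta^{\pi/2}\sum_{j=0}^kd_j\varphi_j^2\,s^5dt\qquad\text{subject to}\qquad\theta_j(\tfrac\pi2)\le\Theta_j\quad(1\le j\le k).$$

Let $(\psi,\theta)$ be a competitor for $E_n$. Then $\varphi=(-\psi,0,\dots,0)$ satisfies the constraints: we have $\theta_1<\theta$ by uniqueness, and $\theta_j=4(t-\delta)<2\pi\le\Theta_j$ for $j\geq2$. Hence $\inf\cI\le E_n$. A minimizing sequence has a weakly convergent subsequence. The corresponding angles are bounded in $W^{1,2}$, so we may assume that they converge uniformly, and their limits are the angles of the weak limit. Thus a minimizer $\varphi$ exists.

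The maps $\varphi\mapsto\theta_j(\frac\pi2)$ are of class $C^1$. Linearizing \eqref{prufer}, we find that their differentials are
$$\eta\longmapsto-\int_\delta^{\pi/2}(\eta_j-\eta_{j-1})R_j\sin\theta_j\,dt,\qquad R_j(t)=\exp\Big(-\int_t^{\pi/2}\psi_j\cos\theta_j\Big).$$
These are linearly independent, because the differences $\eta_j-\eta_{j-1}$ are arbitrary and $\sin\theta_j\not\equiv0$ by \eqref{prufer}. By the Karush-Kuhn-Tucker multiplier rule there are constants $\lambda_j\geq0$, with $\lambda_j=0$ whenever $\theta_j(\frac\pi2)<\Theta_j$, such that
$$\int_\delta^{\pi/2}\sum_{j=0}^kd_j\varphi_j\eta_j\,s^5dt=\int_\delta^{\pi/2}\sum_{j=1}^k(\eta_j-\eta_{j-1})\lambda_jR_j\sin\theta_j\,dt\qquad\text{for all }\eta .$$
With $r_j=\lambda_jR_j$, this says precisely that $\varphi_j$ is given by \eqref{defs}. So $(r_j,\theta_j)$ is a smooth solution of \eqref{system} on $[\delta,\frac\pi2]$. It satisfies (1) and $\theta_j\geq0$.

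To prove (2) on this interval, take $\cS=\{1,\dots,k\}$. We have $f_j(\delta)=0$. By (1) and \eqref{polar}, we have $f_j(\frac\pi2)=0$ if $n=2$ and $\dot f_j(\frac\pi2)=0$ if $n=3$. Suppose that the maximum of $|f_j(t)|$ over all $j$ and $t$ exceeds $1$. Since \eqref{second} is invariant under $f\mapsto-f$, we may assume $f_j>1$ where the maximum is attained. There $\dot f_j=0$ and $\ddot f_j\le0$. But \eqref{second} and \eqref{coop} give $\ddot f_j\geq12f_j(f_j-1)>0$, a contradiction.

Now let $\delta\to0$. By (2), the functions $s\psi_j$ are bounded independently of $\delta$. Since $0\le\theta_j(\frac\pi2)\le\Theta_j$, the $\theta_j$ are uniformly bounded on compact subsets of $(0,\frac\pi2]$. By (2) and the mean value theorem, $r_j^2=q_j^2+(q_j')^2/16$ is uniformly bounded at some point of $[\frac\pi4,\frac\pi2]$. As $|r_j'|\le|\psi_j|r_j$, it is uniformly bounded on compact subsets too. Hence a subsequence converges locally uniformly to a solution on $(0,\frac\pi2]$ with $r_j,\theta_j\geq0$. It satisfies (1), (2) and, by Fatou's Lemma, (3). Finally, $\theta_j$ cannot vanish, for it would be negative just before a zero.
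\end{proof}

From now on we fix a solution as in Lemma \ref{control}, and we put $\cS=\{j:r_j>0\}$. This set is not empty, since otherwise $\theta_1'=4$ and $\theta_1(\frac\pi2)\geq2\pi>\Theta_1$.

\begin{lem}\label{nonode}
There is $t_0>0$ such that $0<\theta_j<\pi$ on $(0,t_0]$ for all $j=1,\dots,k$.
\end{lem}

\begin{proof}
If $\theta_j\le\pi$ at some time, then $\theta_j<\pi$ at all earlier times. So suppose that $\theta_j>\pi$ on the whole of $(0,\frac\pi2]$. Then $\theta_j-\pi$ is a positive solution of \eqref{prufer} with $\psi=-\psi_j$, and its final value is at most $\Theta_j-\pi$. By the Cauchy-Schwarz inequality, $\psi_j^2\le C_{jj}(d_{j-1}\varphi_{j-1}^2+d_j\varphi_j^2)$. Hence Lemma \ref{control} (3) gives
$$\int_0^{\pi/2}\psi_j^2\,s^5dt\ \le\ \Big(\frac1j+\frac1{j+1}\Big)E_n .$$
If $j\geq2$, we obtain $E_n\le\frac56E_n$. If $j=1$ and $n=3$, we obtain $E_1\le\frac32E_3$. Both contradict Lemma \ref{constants}. If $j=1$ and $n=2$, then $\theta_1(\frac\pi2)\le\pi$, against our assumption.
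\end{proof}

\begin{lem}\label{pole}
There is $\alpha\in(0,1)$ such that $f_j=1+O(t^\alpha)$ and $\dot f_j=O(t^\alpha)$ as $t\to0$, for all $j\in\cS$.
\end{lem}

\begin{proof}
Decrease $t_0$ so that $c\geq\frac67$ on $(0,t_0]$, and let $\tau_0$ be the corresponding value of $\tau$. For $j\in\cS$ and $\tau\le\tau_0$ we have $f_j>0$ by Lemma \ref{nonode}. By \eqref{second}, the function $\ell_j=\log f_j$ satisfies
\begin{equation}\label{logeq}
\ddot\ell_j+\dot\ell_j^{\,2}+7c\,\dot\ell_j+12=\Psi_j\,\big|4e^{it}+\dot\ell_j\big| .
\end{equation}

We first bound $\ell_j$ roughly. By Lemma \ref{control} (2), $\ell_j$ is bounded above and $|\psi_j|\le L/t$ for some constant $L$. Thus $(t^L\theta_j)'\geq4t^L$, so that $\theta_j\geq4t/(L+1)$. By \eqref{polar},
$$\dot\ell_j=4(s\cot\theta_j-c)\le 4t/\theta_j\le L+1 .$$
Hence $|\ell_j|$ grows at most linearly as $\tau\to-\infty$.

Choose $B\geq1$ with $|\ell_j(\tau_0)|\le B$ and $\ell_j\le B$ for all $j\in\cS$, and put $\alpha=1/(6B)$. For $\varepsilon>0$ let
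$$b=b_++\varepsilon e^{-\alpha(\tau-\tau_0)},\qquad b_+=Be^{\alpha(\tau-\tau_0)} .$$
Then $\ddot b=\alpha^2b$ and $|\dot b|\le\alpha b$. We claim that $|\ell_j|\le b$ on $(-\infty,\tau_0]$ for all $j\in\cS$. This is true at $\tau_0$ and near $-\infty$. If it fails somewhere, then either $\ell_j-b$ has a positive maximum or $\ell_j+b$ has a negative minimum. In both cases the extremum is taken over all $j\in\cS$ and $\tau\le\tau_0$, and it is attained at some $\tau<\tau_0$.

At a positive maximum of $\ell_j-b$ we have $b<B$, $|\dot\ell_j|\le\alpha b\le1$ and $\ddot\ell_j\le\alpha^2b$. Also $\Psi_j\geq3e^b\geq3(1+b)$ by \eqref{coop}. So \eqref{logeq} gives
$$\alpha^2b+8\alpha b+12\ \geq\ 3(1+b)(4-\alpha b)\ \geq\ 12+9b-3\alpha b ,$$
which is false, since $\alpha\le\frac16$.

At a negative minimum of $\ell_j+b$ we have $\dot\ell_j=\alpha(b-2b_+)$, $\ddot\ell_j\geq-\alpha^2b$ and $\Psi_j\le3e^{-b}$. So \eqref{logeq} gives
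\begin{equation}\label{lower}
12(1-e^{-b})+7c\,\dot\ell_j-3|\dot\ell_j|\ \le\ \alpha^2b .
\end{equation}
If $b\geq4B$, then $\dot\ell_j\geq\frac12\alpha b$, and the left hand side exceeds $\frac32\alpha b>\alpha^2b$. If $b<4B$, then by concavity
$$12(1-e^{-b})\geq 3(1-e^{-4B})\,b/B\geq 2b/B=12\alpha b ,$$
and the left hand side of \eqref{lower} is at least $2\alpha b>\alpha^2b$. This proves the claim.

Letting $\varepsilon\to0$ we obtain $f_j=1+O(t^\alpha)$, and hence $\Psi_j=3+O(t^\alpha)$. Then \eqref{second} shows that $|\ddot f_j|\le\const\cdot(|\dot f_j|+e^{\alpha\tau})$. By the mean value theorem, every unit interval in $\tau$ contains a point where $\dot f_j=O(e^{\alpha\tau})$. Gronwall's inequality extends this bound to the whole interval, with a uniform constant.
\end{proof}

\begin{lem}\label{full}
All the functions $r_j$ are positive.
\end{lem}

\begin{proof}
Otherwise there is an index $j\in\{1,\dots,k\}\setminus\cS$ adjacent to an element of $\cS$. Since $q_j=0$, Lemma \ref{pole} and \eqref{mu} give
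$$s\psi_j=-\frac{\mu_{j+1}}{d_j}f_{j+1}-\frac{\mu_{j-1}}{d_{j-1}}f_{j-1}\ \le\ -1+O(t^\alpha).$$
Therefore $R(t)=\exp(-\int_t^{t_0}\psi_j)$ is bounded below on $(0,t_0]$ by a positive multiple of $1/t$. By Lemma \ref{nonode}, the function $y=\tan(\theta_j/2)$ is finite and positive on $(0,t_0]$. By \eqref{system} it satisfies $y'+\psi_jy=2(1+y^2)$, so that $(Ry)'\geq2R$. Since $R$ is not integrable at $0$, we get $Ry\to-\infty$ as $t\to0$, a contradiction.
\end{proof}

We can now conclude. By Lemma \ref{full} we have $\mu=m$ and $\theta_j(\frac\pi2)=\Theta_j$ for all $j$. Lemmas \ref{nonode} and \ref{pole}, together with \eqref{polar}, give \eqref{asympt}. Extend the solution to $(0,\pi)$ by
$$r_j(\pi-t)=r_j(t),\qquad\theta_j(\pi-t)=2\Theta_j-\theta_j(t).$$
Since $2\Theta_j\equiv n\pi \pmod{2\pi}$, this reflection multiplies all $\sin\theta_j$ and $\psi_j$ by $(-1)^{n-1}$ and all $\cos\theta_j$ by $(-1)^n$. The extension is continuous at $\frac\pi2$ and solves \eqref{system} on both sides, hence on $(0,\pi)$. Lemmas \ref{reduction} and \ref{extension} now give a smooth $G$-invariant instanton $A$, on the trivial bundle if $n=3$ and on $\Sym^kT$ if $n=2$.

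It remains to find its holonomy. Each $\theta_j$ runs from $0$ to $2\Theta_j$ and crosses every intermediate multiple of $\pi$ exactly once. So, in $(0,\pi)$,
\begin{equation}\label{zeros}
q_1\text{ has }n-1\text{ zeros},\qquad q_j\text{ has }n+1\text{ zeros for }j\geq2 .
\end{equation}
Let $\gh\subseteq\gu(V)$ be the holonomy algebra of $A$ at $p$. Since $\sum_jd_ju_j=0$, the curvature is traceless and $\gh\subseteq\su(V)$. Since $G$ preserves $A$ and fixes $p$, the algebra $\gh$ is normalized by $\rho(G)$. In the trivialization given by $\rho$, parallel transport along $\gamma$ is the identity. Hence $\gh$ contains $F(\xi,\wh Z)=\Lambda_t'(Z)$ for all $t\in(0,\pi)$.

Suppose that $\gh\neq\su(V)$. By Lemma \ref{subalg}, $\gh\subseteq\rho(\gg)$, and $\gh=\{0\}$ if $k=1$. The endomorphism $\Lambda_t'(Z)$ commutes with $\rho(K)$, and the centralizer of $K$ in $\gg$ is $\bR Z$. As $\Lambda_t\to\rho$ for $t\to0$, it follows that $\Lambda_t(Z)=f(t)\rho(Z)$ for a function $f$, with $f\equiv1$ if $k=1$. Since $q_{j+1}-q_j=2d_js^4u_j$, we obtain from \eqref{m} that $q_j=m_js^4f$ for all $j$. This contradicts \eqref{zeros}, both for $k=1$ and for $k\geq2$. Therefore $\gh=\su(V)$. As $S^6$ is simply connected, the holonomy group is $\SU_{N_k}$. \qed

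\section{Proof of Theorem \ref{T2}}

Let $A$ be one of the instantons of Section 3. Let $H\subseteq\G_2$ be the subgroup of all $g$ such that $g^*A$ is isomorphic to $A$, that is, such that $g$ lifts to a unitary bundle automorphism preserving $A$. Since $\G_2$ is connected, all the $g^*A$ can be viewed as instantons on the same bundle. Their gauge classes are parametrized by the cosets of $H$.

The group $H$ contains $G$. Since $A$ is irreducible, two lifts of the same element differ by a constant in $\U_1$. As $G$ has no non-trivial characters, the action of $G$ on $S^6$ has {\it only one} lift to an action preserving $A$.

The map $g_o(x_0,z)=(-x_0,\bar z)$ preserves $\Phi$, exchanges the poles and acts on $G$ by complex conjugation. The stabilizer of the set $\{\pm p\}$ in $\G_2$ is $G\cup g_oG$.

\begin{lem}\label{nothom}
In case a) we have $g_o\notin H$. In case b) we have $H\neq\G_2$.
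\end{lem}

\begin{proof}
In case a), suppose that $g_o$ has a lift $\tilde g_o$ preserving $A$. Then $g\mapsto\tilde g_o^{-1}\,\bar g\,\tilde g_o$ is a lift of the action of $G$ preserving $A$, so it is the given one. Hence $\tilde g_o$ intertwines the representation of $G$ at $p$ with the conjugate of the representation at $-p$. This gives $\rho\cong\bar\rho$, which is false for $\Sym^k\bC^3$ with $k\geq1$.

In case b), suppose that $H=\G_2$. The lifts preserving $A$ form a compact Lie group, being a closed group of isometries of the unitary frame bundle with the metric induced by $A$. This group is a central extension of $\G_2$ by $\U_1$. The extension splits, because $\G_2$ is semisimple and simply connected. So $\G_2$ acts on the bundle, preserving $A$ and extending the given action of $G$. As a homogeneous bundle, it is therefore $\G_2\times_GV$.

The difference between $A$ and the canonical connection of this homogeneous bundle is given by a $G$-equivariant linear map $T_pS^6\to\gu(V)$. The center of $G$ acts trivially on $\gu(V)$ and fixes no non-zero vector of $T_pS^6$, so this map vanishes. Hence the holonomy of $A$ is contained in $\rho(G)$. This contradicts Theorem \ref{T1}, as $k\geq2$.
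\end{proof}

Suppose now that some $g\in H$ does not preserve $\{\pm p\}$. Then $H$ contains the two distinct connected groups $G$ and $gGg^{-1}$. The subalgebra $\su_3$ is maximal in $\gg_2$, because the isotropy representation of $S^6$ is irreducible. So these two groups generate $\G_2$, contrary to Lemma \ref{nothom}. Therefore $H=G$ or $H=G\cup g_oG$, and in case a) only the first possibility occurs. The corresponding coset spaces are $S^6$ and $\bR P^6$.

Finally, let $A_1,\dots,A_l$ be any instantons on $S^6$, and let $\gh_o$ be the holonomy algebra of their direct sum. A connection obtained from them by direct sums, tensor products, duals and parallel subbundles is associated with the holonomy bundle of $A_1\oplus\dots\oplus A_l$. Its holonomy algebra is thus a quotient of $\gh_o$. Hence the instantons of Theorem \ref{T1} with $N_k^2-1>\dim\gh_o$ are not of this form. \qed

\end{document}
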